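# Transverse Bose–Einstein condensation of charged bosons over a dielectric surface: many-body theory at high density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider charged bosons held against a flat dielectric by an electric field. Condensation in this system has been predicted within a self-consistent-field approximation. Here we treat the exact Gibbs state, with the full Coulomb interaction and the image charges, for an arbitrarily large surface. We prove that at high density a finite fraction of the particles condenses into one state of the motion normal to the surface. We obtain this fraction and the free energy to two orders in a small parameter $a$, uniformly through the transition. For the quasineutral gas the leading fraction is $1-(T/T_c)^{5/4}$, and the onset of condensation is shifted to $T_c(1-1.821\,a)$. The condensate forms a thin layer underneath the thermal cloud and is phase coherent over distances much larger than its thickness.

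## I. Introduction

The charged Bose gas is one of the oldest models of an interacting condensate. At high density its ground-state energy was calculated by Foldy [1], and a rigorous lower bound of the same form was given by Lieb and Solovej [2]. These studies assume a uniform neutralizing background.

Lukin, Sotnikov and Slyusarenko [3] proposed a setting without such a background, in which an external field presses the bosons against a dielectric. Their self-consistent-field (SCF) theory couples a semiclassical thermal cloud to a Gross–Pitaevskii wave function. It yields a formula for the critical temperature $T_c$ and, numerically, a spatial separation of the two components. It does not estimate the error of either approximation, and the condensate fraction is found only numerically.

The meaning of condensation also needs care in this geometry. By the argument of Hohenberg [4], no single orbital of an infinite layer is macroscopically occupied at $T>0$. What can occur is generalized, or transverse, condensation, in which one state of the normal motion collects a finite fraction of the particles [5]. For an ideal gas in a uniform field, the semiclassical fraction is $1-(T/T_c)^{5/2}$ [6]. Shifts of $T_c$ caused by the zero-point energy are also familiar for ideal gases [7].

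The closest rigorous studies concern interacting gases in traps. Finite-temperature Thomas–Fermi limits of Coulomb systems were analyzed in Ref. [8]. Condensation of a dilute trapped gas was proved in Ref. [9]. Deuchert and Seiringer [10] derived the semiclassical condensate fraction for smooth mean-field interactions in a harmonic trap. Their error, $N^{-1/9+0}$, is larger than the zero-point effect, which is of order $N^{-1/3}$ there. Bae and Seok [11] recently proved a sharp transition for trapped Coulomb bosons, taking the semiclassical functional as the model.

In this paper we start from the many-body Hamiltonian of the system of Ref. [3]. We derive the condensate fraction together with its first quantum correction, and the error is smaller than that correction. The comparison with an ideal gas follows the spirit of Refs. [9,10], and the lower bound on the interaction uses Onsager's idea of smearing the charges [12]. The additional ingredients are an explicit matching of the cloud to the condensate layer, and a trial state that controls the Coulomb exchange energy at infinite area. Section II contains the estimates, and Sec. III the theorem and its consequences.

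## II. Formalism

### A. Electrostatics and the many-body Hamiltonian

The bosons have charge $q$, mass $m$, $\varsigma$ spin states and surface density $N_S$. They occupy the region $z>0$ above an impenetrable dielectric of permittivity $\varepsilon\ge1$, in a holding field $E_{\rm ext}$. Put

$$\gamma=\frac{\varepsilon-1}{\varepsilon+1},\qquad b=\frac{E_{\rm ext}}{4\pi qN_S}-\frac1{\varepsilon+1},\qquad \kappa=\frac{b+1/2}{\zeta(5/2)} .$$

We assume the stability condition $b\ge0$ of Ref. [3]. The case $b=0$ is the quasineutral gas. We use three parameters of that reference:

$$T_c=\Big[\frac{4\pi q^2N_S^2\kappa}{\varsigma}\Big(\frac{2\pi\hbar^2}{m}\Big)^{3/2}\Big]^{2/5},\qquad L=\Big(\frac{\hbar^2}{8\pi N_Smq^2}\Big)^{1/3},\qquad a=\frac{4\pi q^2N_SL}{T_c}. \tag{1}$$

At fixed $b$ one has $a\propto(N_Sa_B^2)^{-2/15}$, where $a_B=\hbar^2/mq^2$. Thus $a\to0$ is the high-density limit.

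From now on, energies are measured in units of $T_c$ and lengths in units of $d=L/a$. Let $\tau=T/T_c$. The constants $\hbar^2/2m$ and $q^2$ become $h^2$ and $1/(4\pi s)$, where

$$h=a^{3/2},\qquad s=N_Sd^2=\frac{\varsigma}{\kappa(4\pi)^{3/2}}\,a^{-9/2}.$$

Write $x=(\mathbf r,z)$ and $\bar x=(\mathbf r,-z)$. We take a periodic cell of area $S=\ell^2$ containing $N=sS$ particles. The periodic Coulomb potential is

$$v(x)=-\frac{|z|}{2S}+v'(x),\qquad v'(x)=\frac1S\sum_{\mathbf k\ne0}\frac{e^{i\mathbf k\cdot\mathbf r-k|z|}}{2k},\qquad \mathbf k\in\frac{2\pi}{\ell}\mathbb Z^2 .$$

For an even function $\phi$, define

$$U[\phi]=\frac1s\sum_{i<j}\big[\phi(x_i-x_j)-\gamma\phi(x_i-\bar x_j)\big]-\frac{\gamma}{2s}\sum_i\phi(x_i-\bar x_i).$$

The Hamiltonian, with Dirichlet conditions at $z=0$, is

$$H=\sum_i\Big[-h^2\nabla_i^2+\Big(b+\frac{1-\gamma}2\Big)z_i\Big]+U[v].$$

It includes the attraction of each charge to its own image.

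For a signed measure $\sigma$ on $z>0$, let $M_\sigma(z)=\sigma((z,\infty))$. Define

$$D(\sigma,\sigma')=\iint\min(z,z')\,d\sigma\,d\sigma'=\int_0^\infty M_\sigma M_{\sigma'}\,dz,\qquad D(\sigma)=D(\sigma,\sigma).$$

The identity $-|z-z'|=2\min(z,z')-z-z'$ gives

$$H=\sum_i(-h^2\nabla_i^2+bz_i)+\frac N2D(\hat n)+U[v'],\qquad \hat n=\frac1N\sum_i\delta_{z_i}. \tag{2}$$

The Coulomb singularities are infinitesimally form bounded, and the diagonal terms of $D(\hat n)$ supply a confining potential $z_i/2N$. The canonical Gibbs state therefore exists even for $b=0$.

We denote the free energy per particle by $f$. For a one-body operator $X$, we write $\langle X\rangle$ for the Gibbs average of $N^{-1}\sum_iX_i$. The *transverse density matrix* $\varrho$ is the one-body density matrix, normalized to unit trace and traced over $\mathbf r$ and spin. Its eigenvalues are $w_0\ge w_1\ge\dots$, and $w_0$ is the transverse condensate fraction.

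Throughout, $\tau$ lies in a fixed compact interval $I\subset(0,\infty)$ and $a$ is small. The positive constants $c,C$ and those in $O(\cdot)$ depend only on $b$, $\varsigma$ and $I$. Statements about the many-body system hold for all sufficiently large $\ell$, and $o(1)$ refers to $\ell\to\infty$ at fixed $a,\tau$. We abbreviate $\delta=a^{3/2}|\ln a|$.

### B. Self-consistent field of the cloud and the layer

We first construct an approximate SCF. Let $g_n$ be the Bose functions and $n_c=\kappa\tau^{3/2}\zeta(3/2)$. Define

$$p(u)=\begin{cases}\kappa\tau^{5/2}g_{5/2}(e^{u/\tau}),&u\le0,\\ p(0)+n_cu,&u>0,\end{cases}\qquad \Theta(u)=\sqrt{b^2+2p(u)}-b .$$

The function $\Theta$ is $C^1$ and increases from $0$ to $\infty$. Let $\bar u$ solve $\Theta(\bar u)=1$, and set

$$\mu_0=\min(0,\bar u),\qquad \nu_0=1-\Theta(\mu_0)=\Big[1+b-\sqrt{b^2+(2b+1)\tau^{5/2}}\Big]_+ . \tag{3}$$

**The layer.** Put $F=1+b-\nu_0$, so that $F\ge c$. Let $\psi\ge0$ minimize

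$$\int_0^\infty(\psi'^2+Fx\psi^2)\,dx+\frac{\nu_0}2D(\psi^2),\qquad \psi(0)=0,\quad\|\psi\|_2=1, \tag{4}$$

and let $\mathcal E$ be the minimum. This is the one-subband Schrödinger–Poisson problem known from inversion layers [13]. The minimizer exists because $Fx$ is confining, and it is unique because the functional is strictly convex in $\psi^2$. It is the ground state of

$$-\psi''+[Fx+\nu_0\Phi(x)]\psi=\lambda\psi,\qquad \Phi(x)=\int\min(x,y)\psi^2(y)\,dy .$$

Define

$$x_1=\int x\psi^2dx=\Phi(\infty),\qquad \Delta=\lambda-\nu_0x_1,\qquad \psi_a(z)=a^{-1/2}\psi(z/a).$$

Since $0\le\Phi(x)\le x$, comparison with linear potentials gives

$$z_AF^{2/3}\le\lambda\le z_A(1+b)^{2/3}, \tag{5}$$

where $-z_A=-2.338\ldots$ is the first zero of the Airy function. Also $Fx_1\le\lambda$, so $x_1$ and $\Delta$ are bounded.

**The cloud.** The layer changes the chemical potential seen by the cloud from $0$ to $a\Delta$. Accordingly we set

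$$\mu_1=\min(a\Delta,\bar u),\qquad \theta=\Theta(\mu_1),\qquad \nu=1-\theta=[1-\Theta(a\Delta)]_+ . \tag{6}$$

Then $|\mu_1-\mu_0|+|\nu-\nu_0|\le Ca$. Let $W$ solve

$$W'=b+\Theta(\mu_1-W),\qquad W(0)=0 .$$

For $\mu_1\le0$ this is the first integral of the semiclassical Poisson equation found in Ref. [3]. The density $n_T=-W''=p'(\mu_1-W)$ has total weight $\theta$, and $M_{n_T}=\Theta(\mu_1-W)$.

Because $W'\ge\sqrt{2p(\mu_1-W)}\ge ce^{-W/2\tau}$, we have

$$e^{-W(z)/\tau}\le(1+cz)^{-2},\qquad n_T(z)\le C(1+z)^{-2}. \tag{7}$$

The total reference density and its potential are

$$n=n_T+\nu\psi_a^2,\qquad V(z)=bz+\int\min(z,z')n(z')\,dz'=W(z)+a\nu\Phi(z/a).$$

They satisfy $\int n=1$, $V\ge W$ and $0\le V'\le1+b$.

We shall use the norm $\|\sigma\|_\omega=\int(1+z)^{3/4}|\sigma|\,dz$. Since $|M_\sigma(z)|\le(1+z)^{-3/4}\|\sigma\|_\omega$, and by Eq. (7),

$$D(\sigma)\le2\|\sigma\|_\omega^2,\qquad \|e^{-lW/\tau}\|_\omega\le C/l\quad(l\ge1). \tag{8}$$

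### C. Ideal gas in the self-consistent field

Let $K=-h^2\partial_z^2+V$ on $z>0$. Its eigenvalues are $E_0<E_1<\dots$, with real eigenfunctions $\chi_j$ and $\chi_0\ge0$. Let $P$ project on $\chi_0$, and put $Q=1-P$.

The basic estimate is that, for $ht^{3/2}\le C$,

$$\Big|(4\pi h^2t)^{1/2}e^{tV(z)}e^{-tK}(z,z)-1\Big|\le Cht^{3/2}+e^{-z^2/h^2t}. \tag{9}$$

To prove it, write the kernel by the Feynman–Kac formula as an average over Brownian bridges. The maximal displacement of a bridge is $ht^{1/2}Z$, where $Z$ has a fixed law with Gaussian tails. The integral of $V$ along the bridge therefore differs from $tV(z)$ by at most $(1+b)ht^{3/2}Z$. This gives the first term. The second term is the probability that the bridge reaches the wall.

Only the Lipschitz constant of $V$ was used. The same bound with $h=t=1$ thus applies to the layer problem and gives $\psi^2(x)\le Ce^{-Fx}$. In particular, $\|n\|_\infty\le C/a$.

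**Lemma 1.** *There is a constant $0<\xi\le1$ such that*

$$E_1-E_0\ge\xi a,\qquad |E_0-a\lambda|\le Ca^2,\qquad \|\chi_0-\psi_a\|_2\le Ca .$$

*Proof.* Since $V\le(1+b)z$, we have $E_0,E_1\le Ca$. Equation (9) with $t=1/a$, together with Eq. (7), gives

$$\chi_j^2(z)\le Ca^{-1}(1+cz)^{-2\tau/a},\qquad j=0,1. \tag{10}$$

Suppose that $(E_1-E_0)/a\to0$ along a sequence of parameters. The functions $a^{1/2}\chi_j(ax)$, $j=0,1$, are bounded in $H^1$, and their squares are bounded by $C(1+cx)^{-2}$. The potentials $V(ax)/a$ are uniformly Lipschitz. Passing to a subsequence, we obtain two orthonormal solutions of the same second-order equation, both vanishing at $x=0$. This is impossible, which proves the gap.

The function $\psi_a$ is the ground state of $-h^2\partial_z^2+V_0$, with $V_0=Fz+a\nu_0\Phi(z/a)$ and energy $a\lambda$. From $W'(0)=1+b-\nu$ and $|W''|\le n_c$ we get $|V-V_0|\le C(az+z^2)$.

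Use $\psi_a$ as a trial function for $K$, and $\chi_0$ as a trial function for the other operator. With Eq. (10), this gives $|E_0-a\lambda|\le Ca^2$. It follows that $\|(K-E_0)\psi_a\|_2\le Ca^2$, and the gap yields $\|Q\psi_a\|_2\le Ca$. Both $\psi_a$ and $\chi_0$ are nonnegative, so the last claim follows. ∎

Let $B(y)=-\ln(1-e^{-y})$ and $A=\sqrt{4\pi}\,\kappa\tau h$. As $\ell\to\infty$, a subband lying at height $y$ above the chemical potential holds the fraction $AB(y/\tau)$ of the particles.

We shall need to suppress the long-wavelength density fluctuations of the lowest subband. For this purpose we raise it by $a$, putting $\tilde E_0=E_0+a$ and $\tilde E_j=E_j$ for $j\ge1$. For $\mu\le E_0$ define

$$\tilde n_\mu=A\sum_jB\Big(\frac{\tilde E_j-\mu}\tau\Big)\chi_j^2,\qquad \Pi=A\tau\sum_jg_2\big(e^{-(E_j-\mu)/\tau}\big),\qquad \tilde\mu=\mu_1+a\nu x_1 .$$

**Lemma 2.** *For all $\mu\le E_0$,*

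$$\|\tilde n_\mu-n_T\|_\omega+\Big|\Pi-\int_0^\infty p(\mu_1-W)\,dz\Big|\le C(\delta+|\mu-\tilde\mu|), \tag{11}$$

$$A\sum_{j\ge1}\sum_{l\ge1}e^{-l(E_j-\mu-\xi a/2)/\tau}\le C. \tag{12}$$

*Proof.* We compare the series

$$\tilde n_\mu=A\sum_l\frac1l\sum_je^{-l(\tilde E_j-\mu)/\tau}\chi_j^2,\qquad n_T=\kappa\tau^{3/2}\sum_ll^{-3/2}e^{-l(W-\mu_1)_+/\tau}.$$

Let $l_0=\lfloor1/a\rfloor$. For $l\le l_0$ the factors $e^{l\mu/\tau}$ and $e^{l\mu_1/\tau}$ are bounded. Equations (8) and (9) then give

$$\|e^{-l(K-\mu)/\tau}(z,z)\|_\omega\le Ch^{-1}l^{-3/2},\qquad l\le l_0. \tag{13}$$

At $l=l_0$ the right-hand side is bounded.

(i) *Terms with $l>l_0$.* Since $\tilde E_j-\mu\ge\xi a$, these terms of $\tilde n_\mu$ have total norm at most

$$CA\sum_{l>l_0}l^{-1}e^{-(l-l_0)\xi a/\tau}\le Ch .$$

The corresponding terms of $n_T$ have norm at most $Ca\sum_{l>l_0}l^{-3/2}\le Ch$.

(ii) *Removing the shift.* For $l\le l_0$, replacing $\tilde E_0$ by $E_0$ costs at most $CA\sum_{l\le l_0}a\le Ch$.

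(iii) *The semiclassical form.* By Eq. (9), the $l$th term may now be replaced by $\kappa\tau^{3/2}l^{-3/2}e^{l(\mu-V)/\tau}$. The total error is at most

$$C\sum_{l\le l_0}l^{-3/2}\big(hl^{3/2}\cdot l^{-1}+hl^{1/2}\big)\le C\delta .$$

(iv) *Comparison of the exponents.* Both $e^{l(\mu-V)/\tau}$ and $e^{-l(W-\mu_1)_+/\tau}$ are bounded by $Ce^{-lW/\tau}$. Their exponents differ by $l/\tau$ times

$$(\mu-\tilde\mu)+a\nu\,[x_1-\Phi(z/a)]+(\mu_1-W)_+ .$$

The last two terms have norm $O(a^2)$. The resulting error is at most

$$C\sum_{l\le l_0}l^{-3/2}\big(|\mu-\tilde\mu|+la^2\big)\le C(|\mu-\tilde\mu|+h).$$

This proves the density bound in Eq. (11).

The series for $\Pi$ has an additional factor $\tau/l$ and no shift. Its terms with $l>l_0$ sum to at most $CA\sum_{l>l_0}l^{-2}$. Steps (iii) and (iv) apply as before, and the linear part of $p$ contributes $n_c\int(\mu_1-W)_+\,dz=O(a^2)$. This proves the pressure bound.

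In Eq. (12), the terms with $l\le l_0$ sum to $O(1)$ by Eq. (13). The remaining terms sum to $O(h/a)$ by the gap. ∎

**Choice of $\mu$.** If $\int\tilde n_{E_0}\le1$, we take $\mu=E_0$. Otherwise we fix $\mu$ by $\int\tilde n_\mu=1$. Put

$$\nu'=1-\int\tilde n_\mu\ge0,\qquad n'=\tilde n_\mu+\nu'\chi_0^2 .$$

In both cases $\nu'(E_0-\mu)=0$. We claim that

$$|\mu-\tilde\mu|\le C\delta,\qquad |\nu'-\nu|\le C\delta,\qquad D(n'-n)\le C\delta^2 . \tag{14}$$

By Eq. (6) and Lemma 1, $\tilde\mu\le E_0+Ca^2$. If $\nu>0$, then also $\tilde\mu\ge E_0-Ca^2$. Hence $\mu'=\min(\tilde\mu,E_0)$ lies within $Ca^2$ of $\tilde\mu$, and Lemma 2 gives $\int\tilde n_{\mu'}=\theta+O(\delta)$. Now use $B(y+t)\le e^{-t}B(y)$ for $t\ge0$. There are three cases.

- If $\mu<\mu'$, then $1=\int\tilde n_\mu\le e^{-(\mu'-\mu)/\tau}(1+C\delta)$.
- If $\mu>\mu'$ and $\nu=0$, then $1-C\delta\le\int\tilde n_{\mu'}\le e^{-(\mu-\mu')/\tau}$.
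- If $\mu>\mu'$ and $\nu>0$, then $\mu-\mu'\le E_0-\mu'\le Ca^2$.

This proves the first claim, and the second follows from Eq. (11). For the third, write

$$n'-n=(\tilde n_\mu-n_T)+(\nu'-\nu)\chi_0^2+\nu(\chi_0^2-\psi_a^2).$$

The first two terms are controlled by Eq. (8). For the last one, the Schwarz inequality gives

$$D(\chi_0^2-\psi_a^2)\le\|\chi_0-\psi_a\|_2^2\int z(\chi_0+\psi_a)^2dz\le Ca^3 .$$

### D. Bounds on the many-body free energy

We now show that $f$ is close to

$$f_*=\mu-\Pi-\tfrac12D(n).$$

**Lemma 3.** $f\le f_*+Ca^{5/2}$.

*Proof.* Fix an integer $J$ and consider the modes $\alpha=(j,\mathbf k,\text{spin})$ with $j\le J$. Single out one mode $o$ with $j=0$ and $\mathbf k=0$. Give the other, thermal, modes independent geometric occupation numbers $N_\alpha$ with means

$$\bar N_\alpha=\big[e^{(h^2k^2+\tilde E_j-\mu)/\tau}-1\big]^{-1}\le\frac{\tau}{h^2k^2+\xi a}. \tag{15}$$

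Their sum, divided by $N$, tends in mean square to $1-\nu_J$. Here $\nu_J>\nu'$, and $\nu_J\to\nu'$ as $J\to\infty$. The event $\mathcal A=\{\sum N_\alpha\le N\}$ therefore has probability $1-o(1)$.

Condition on $\mathcal A$ and put the remaining particles into $o$. Our trial state is the resulting mixture of $N$-particle occupation-number states. The subband populations and the energy of the thermal modes, divided by $N$, converge in mean square to constants. The conditioning does not change these limits. Let $n_J$ be the limiting density. Then $\|n_J-n'\|_\omega\to0$ as $J\to\infty$.

*One-body energy and entropy.* Write $-h^2\nabla^2+bz=h^2k^2+K-(V-bz)$. The entropy of the trial state is that of the conditioned distribution. Let first $\ell\to\infty$ and then $J\to\infty$. The one-body energy minus $\tau$ times the entropy tends, per particle, to

$$\mu-\tilde\Pi-aAB\Big(\frac{y_0+a}\tau\Big)-D(n,n'),\qquad y_0=E_0-\mu .$$

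Here $\tilde\Pi$ is $\Pi$ with $\tilde E_j$ in place of $E_j$, and we used $\nu'y_0=0$. Since $-B'(y)\le1/y$,

$$\Pi-\tilde\Pi-aAB\Big(\frac{y_0+a}\tau\Big)=A\int_0^a\Big[B\Big(\frac{y_0+y}\tau\Big)-B\Big(\frac{y_0+a}\tau\Big)\Big]dy\le A\int_0^a\ln\frac ay\,dy=Aa .$$

This is $O(a^{5/2})$.

*The term $ND(\hat n)/2$.* In an occupation-number state, a pair interaction has direct and exchange parts. The direct part gives $D(n_J)/2+o(1)$ per particle. The exchange part couples only modes with equal $\mathbf k$. At fixed $a$ and $J$, both this part and the self-terms $\sum_iz_i/2N$ are bounded in $N$. By Eq. (14),

$$\tfrac12D(n')-D(n,n')=-\tfrac12D(n)+\tfrac12D(n'-n)\le-\tfrac12D(n)+C\delta^2 .$$

*The term $U[v']$.* The self-image part is nonpositive. The direct part vanishes, because $v'$ has no component with $\mathbf k=0$. The exchange part involves the kernels

$$G_k(z,z')=\frac{e^{-k|z-z'|}-\gamma e^{-k(z+z')}}{2k},$$

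which are positive semidefinite on the half-line. Completeness gives

$$\sum_{j'}\langle\chi_j\chi_{j'},G_k\,\chi_j\chi_{j'}\rangle=\int\chi_j^2(z)G_k(z,z)\,dz\le\frac1{2k}.$$

In each exchanging pair at least one mode is thermal. For distinct modes, the mean of $N_\alpha N_\beta$ is at most $\bar N_\alpha\bar N_\beta/{\rm Prob}(\mathcal A)$, where we set $\bar N_o=N$. By Eq. (15), the exchange energy per particle is at most

$$\frac Cs\,\sup_{\mathbf k}\frac1S\sum_{\mathbf k'\ne\mathbf k}\frac1{|\mathbf k-\mathbf k'|\,a^3(k'^2+\xi/a^2)}\le\frac C{sa^2}\le Ca^{5/2}.$$

To bound the sum, drop $k'^2$ where $|\mathbf k-\mathbf k'|\le1/a$. Elsewhere use Hölder's inequality with exponents $3$ and $3/2$. The Gibbs variational principle completes the proof. ∎

For the lower bound we introduce the smearing length $R=a^2$. Let $y_R(z)=(R/2)e^{-|z|/R}$, and let $D_R$ be the quadratic form with kernel $\min(z,z')-y_R(z-z')$. If $\sigma$ is a difference of two probability measures, then

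$$D_R(\sigma)=\int\frac{dp}{2\pi}|\hat\sigma(p)|^2\Big(\frac1{p^2}-\frac1{p^2+R^{-2}}\Big)\ge0,\qquad D(\sigma)\le D_R(\sigma)+R. \tag{16}$$

For a one-body operator $X$ with $h^2k^2+K-X\ge\mu$, define

$$\Pi_\ell(X)=-\frac\tau N{\rm Tr}\ln\Big[1-e^{-(h^2k^2+K-X-\mu+a^3)/\tau}\Big].$$

Note that $\Pi_\ell(0)\le\Pi+o(1)$.

**Lemma 4.** *We have $|f-f_*|\le Ca^{5/2}$. Moreover, uniformly in $X$,*

$$\langle X\rangle+\tfrac12\overline{D_R(\hat n-n)}\le\Pi_\ell(X)-\Pi_\ell(0)+Ca^{5/2}, \tag{17}$$

*where the bar denotes the Gibbs average.*

*Proof.* Let $Y$ be the periodized Yukawa potential $e^{-|x|/R}/4\pi|x|$. Its $\mathbf k=0$ component is $y_R/S$. Decompose

$$v'=v_R+Y-y_R/S .$$

The Fourier transform of $v_R$ is $(k^2+p^2)^{-1}-(k^2+p^2+R^{-2})^{-1}$ for $\mathbf k\ne0$, and zero for $\mathbf k=0$. It is nonnegative and even in $p$, and $v_R(0)=1/4\pi R+o(1)$. Since $\gamma\le1$, the Schwarz inequality gives

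$$\sum_{i,j}\big[v_R(x_i-x_j)-\gamma v_R(x_i-\bar x_j)\big]\ge0 .$$

Hence $U[v_R]\ge-Nv_R(0)/2s$.

An image is farther away than the charge itself, so $Y(x_i-x_j)\ge Y(x_i-\bar x_j)$. Therefore

$$U[Y]\ge-\sum_i\frac1{16\pi sz_i}-N\,o(1).$$

Dropping nonnegative terms, we also have

$$-U[y_R/S]\ge-\frac1{2N}\sum_{i,j}y_R(z_i-z_j).$$

This last contribution turns $D(\hat n)$ in Eq. (2) into $D_R(\hat n)$. Expanding around $n$ and using $\int y_R=R^2$, we find

$$\tfrac12D_R(\hat n)\ge\tfrac12D_R(\hat n-n)+D(\hat n,n)-\tfrac12D(n)-R^2\|n\|_\infty .$$

Here $R^2\|n\|_\infty\le Ca^3$, while $v_R(0)/s\le Ca^{5/2}$.

The self-image term is controlled by the hydrogen bound $-\eta\,\partial_z^2-g/z\ge-g^2/4\eta$. With $\eta=a^3h^2$, it gives

$$\frac1{16\pi sz}\le a^3K+Ca^3\le a^3Q(K-\mu)+Ca^3 .$$

Put $\mathcal K=\langle Q(K-\mu)\rangle$. This is nonnegative, and it is finite because $V\le(1+b)z$. Apply the Gibbs variational principle on Fock space to the ideal gas with one-body Hamiltonian $h^2k^2+K-X$ and chemical potential $\mu-a^3$. Together with the preceding bounds, it yields

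$$f\ge f_*+\langle X\rangle+\tfrac12\overline{D_R(\hat n-n)}-\big[\Pi_\ell(X)-\Pi_\ell(0)\big]-a^3\mathcal K-Ca^{5/2}. \tag{18}$$

Take first $X=Q(K-\mu)/4$. By Eqs. (7) and (9),

$$\Pi_\ell(X)\le CA\big(1+{\rm Tr}_z\,e^{-3K/4\tau}\big)+o(1)\le C .$$

Equation (18) and Lemma 3 then give $\mathcal K\le C$. Insert this bound into Eq. (18) and use Lemma 3 again. This proves Eq. (17), and the choice $X=0$ proves the bound on $f$. ∎

## III. Results

### A. Condensate fraction, field and free energy

Let $\bar M(z)$ be the mean fraction of the particles above the height $z$. By Gauss's law, the mean electric field in ordinary units is $-4\pi qN_S[b+\bar M(z)]$. Let $M_0=\Theta(\mu_0-W_0)$, where $W_0$ is defined like $W$ with $\mu_0$ in place of $\mu_1$. Finally, set

$$\Omega(u)=u-\int_{-\infty}^u\Theta(u')\,du',\qquad f_0=\Omega(\mu_0).$$

**Theorem.** *Fix $b\ge0$, $\varepsilon\ge1$, $\varsigma$ and a compact interval $I\subset(0,\infty)$. For all sufficiently small $a$, all $\tau\in I$ and all sufficiently large areas, the exact Gibbs state has the following properties. The constants do not depend on the area.*

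*(a) With $F_\tau=\sqrt{b^2+(2b+1)\tau^{5/2}}$, the transverse condensate fraction is*

$$w_0=\Big[1+b-F_\tau-a\,\frac{(2b+1)\,\zeta(3/2)}{2\,\zeta(5/2)}\,\frac{\tau^{3/2}\Delta}{F_\tau}\Big]_++O(a^{5/4}). \tag{19}$$

*Only one transverse state condenses, and it is the layer state. That is, $w_1\le C\delta$, and in operator norm $\big\|\varrho-\nu_0|\psi_a\rangle\langle\psi_a|\big\|\le C\delta^{1/2}$.*

*(b) The field profile satisfies*

$$\int_0^\infty\Big|\bar M(z)-M_0(z)-\nu_0\int_{z/a}^\infty\psi^2dx\Big|^2dz\le Ca^2. \tag{20}$$

*(c) The free energy per particle is*

$$f=f_0+a\nu_0\mathcal E+O(\delta). \tag{21}$$

*(d) The in-plane correlation function of the layer, $g^{(1)}(\mathbf r)=\big\langle|\psi_a\rangle\langle\psi_a|\cos\mathbf k\cdot\mathbf r\big\rangle$, satisfies*

$$|g^{(1)}(\mathbf r)-\nu_0|\le C\big(a+\delta\,r^2/a^2\big). \tag{22}$$

*Proof of (a).* Take $X=\pm\eta Q$ in Eq. (17), with $\eta=a^{5/4}\le\xi a/2$. By Eq. (12), the second derivative of the limiting pressure with respect to $\eta$ is bounded. Hence

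$$\Pi_\ell(X)-\Pi_\ell(0)\le\pm\eta\,\theta_{\rm ex}+C\eta^2,\qquad \theta_{\rm ex}=A\sum_{j\ge1}B\Big(\frac{E_j-\mu}\tau\Big).$$

The term $j=0$ of $\int\tilde n_\mu$ is at most $AB(a/\tau)\le C\delta$. Equation (14) therefore gives $\theta_{\rm ex}=\theta+O(\delta)$. Thus

$$|\langle Q\rangle-\theta|\le C(\delta+\eta+a^{5/2}/\eta),\qquad\text{so that}\qquad \langle P\rangle=\nu+O(a^{5/4}).$$

Next take $X=(\xi a/2)|\phi\rangle\langle\phi|$, with any normalized $\phi(z)$ orthogonal to $\chi_0$. On the range of $Q$ we have $K-tX-\mu\ge\xi a/2$ for $0\le t\le1$. Integrating the derivative of $\Pi_\ell(tX)$ gives, uniformly in $\phi$,

$$\Pi_\ell(X)-\Pi_\ell(0)\le\frac{\xi a}2AB\Big(\frac{\xi a}{2\tau}\Big)+o(1)\le Ca\delta .$$

By Eq. (17), $\|Q\varrho Q\|\le C\delta$. The min–max principle then gives $w_1\le C\delta$. Since $\varrho\ge0$, we also have

$$\langle P\rangle\le w_0\le\langle P\rangle+\|Q\varrho Q\|,\qquad \|P\varrho Q\|\le C\delta^{1/2}.$$

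With Lemma 1, these bounds prove the norm estimate and $w_0=\nu+O(a^{5/4})$. Finally, $p'$ is Hölder continuous with exponent $1/2$ at zero, so

$$\Theta(a\Delta)=F_\tau-b+\frac{an_c\Delta}{F_\tau}+O(a^{3/2}).$$

Inserting this into Eq. (6) gives Eq. (19).

*Proof of (b).* Take $X=0$ in Eq. (17). Equation (16) and Jensen's inequality give

$$\int(\bar M-M_n)^2dz\le\overline{D(\hat n-n)}\le Ca^2 .$$

The functions $\mu_1-W$ and $\mu_0-W_0$ solve the same autonomous equation, with initial values differing by $O(a)$. They are therefore translates of one another by a distance $O(a)$. By Eq. (7), $\|M_{n_T}-M_0\|_2\le Ca$. Since $|\nu-\nu_0|\le Ca$, Eq. (20) follows.

*Proof of (c).* Write $M_T=M_{n_T}$. We have $p(\mu_1-W)=bM_T+M_T^2/2$ and $W'=b+M_T$. Hence

$$\int\big[p(\mu_1-W)+\tfrac12M_T^2\big]dz=\int M_TW'dz=\int_{-\infty}^{\mu_1}\Theta\,du .$$

Also,

$$\tfrac12D(n)=\tfrac12\int M_T^2dz+a\nu\theta x_1+\tfrac12a\nu^2D(\psi^2)+O(a^2).$$

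Lemmas 2 and 4 and Eq. (14) now give

$$f=\Omega(\mu_1)+a\nu^2x_1-\tfrac12a\nu^2D(\psi^2)+O(\delta).$$

We have $\Omega'(\mu_0)=\nu_0$. If both $\nu$ and $\nu_0$ are positive, then $\mu_1-\mu_0=a\Delta$. Otherwise $\nu_0=O(a)$. In either case $\Omega(\mu_1)=f_0+a\nu_0\Delta+O(a^2)$. The terms of order $a$ add up to

$$a\nu_0\big[\lambda-\tfrac12\nu_0D(\psi^2)\big]=a\nu_0\mathcal E .$$

*Proof of (d).* Take $X=\frac12P\min(h^2k^2,a)$. By convexity of the pressure,

$$\Pi_\ell(X)-\Pi_\ell(0)\le CA\int_0^\infty\frac{\min(y,a)\,dy}{e^{y/2\tau}-1}+o(1)\le Ca\delta .$$

Equation (17) gives $\langle P\min(a^2k^2,1)\rangle\le C\delta$. Now use

$$1-\cos\mathbf k\cdot\mathbf r\le(2+r^2/a^2)\min(a^2k^2,1),$$

together with $\langle P\rangle=\nu_0+O(a)$ and Lemma 1. ∎

### B. Physical properties near and below $T_c$

**Condensate fraction.** For the quasineutral gas, Eq. (19) becomes

$$w_0=\Big[1-\tau^{5/4}-\frac{\zeta(3/2)}{2\zeta(5/2)}\,\tau^{1/4}\Delta\,a\Big]_++O(a^{5/4}).$$

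Screening by the cloud thus halves the ideal-gas exponent $5/2$. The ideal-gas law of Ref. [6] is recovered from Eq. (3) as $b\to\infty$. In particular, the temperature $T_c$ of Ref. [3] is the exact threshold of transverse condensation in the limit $a\to0$.

**Shift of the threshold.** By Eq. (5), $\Delta=z_A(1+b)^{2/3}+O(\nu_0)$. Expanding Eq. (19) around $\tau=1$ gives

$$w_0=\frac{5(2b+1)}{4(1+b)}\,[\tau_*-\tau]_++O\big(a^{5/4}+(\tau-1)^2\big),$$

where

$$\tau_*=1-\frac25\,\frac{\zeta(3/2)}{\zeta(5/2)}\,z_A(1+b)^{2/3}a\approx1-1.821\,(1+b)^{2/3}a. \tag{23}$$

The onset is located to within $O(a^{5/4})$, which is smaller than the shift itself. The shift is therefore a property of the interacting many-body system.

**Specific heat.** The limiting free energy is $f_0=\Omega(0)$ for $\tau<1$. For $\tau>1$ it is the maximum of $\Omega(u)$ over $u$. Its specific heat $-\tau f_0''$ therefore drops at $\tau=1$ by

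$$\frac{(\partial_\tau\Theta)^2}{\partial_u\Theta}\bigg|_{u=0,\ \tau=1}=\frac{25}8\,\frac{2b+1}{1+b}\,\frac{\zeta(5/2)}{\zeta(3/2)}$$

per particle. This is about $1.60$ for the quasineutral gas, half of the ideal-gas value $3.21$ [6].

**Spatial separation.** Equation (20) resolves both length scales. Since $\bar M$ is monotone, the fraction of particles below the physical height $tL$ tends to $\nu_0\int_0^t\psi^2dx$. The remaining fraction $1-\nu_0$ is spread over the much larger height $L/a$. The condensate thus lies *underneath* the cloud.

The numerical solutions of Ref. [3] at $a\approx500$ show the opposite order. At that value the semiclassical cloud is thinner than $L$, and the semiclassical approximation is not controlled. This agrees with the remark in Ref. [3] that a quantum treatment moves the thermal component outward.

### C. Range of phase coherence

By Eq. (22), the condensate is coherent over physical distances much smaller than $La^{-3/4}|\ln a|^{-1/2}$. This range greatly exceeds the thickness $L$. The order cannot extend over the whole surface. For completeness, we give the known argument [4] in the present ensemble.

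The full one-body density matrix commutes with translations in the plane. Its leading eigenvector can therefore be chosen as $e^{i\mathbf k_0\cdot\mathbf r}\phi$, with $\phi$ depending on $z$ and spin. Let $c_{\mathbf k}$ annihilate the orbital $e^{i(\mathbf k_0+\mathbf k)\cdot\mathbf r}\phi$, and let $N_{\mathbf k}$ be its mean occupation.

Apply Bogoliubov's inequality to the operators $c_0^\dagger c_{\mathbf k}$ and $\sum_ie^{i\mathbf k\cdot\mathbf r_i}$. The double commutator with $H$ equals $2Nh^2k^2$, so

$$(N_0-N_{\mathbf k})^2\le N^2h^2k^2(2N_{\mathbf k}+1)/\tau .$$

Use $N_0^2\le(N_0-N_{\mathbf k})^2+2NN_{\mathbf k}$, divide by $N^2k^2S$, and sum over $0<k\le1$. Since $\sum N_{\mathbf k}\le N$ and $k^2S\ge4\pi^2$, this gives

$$(N_0/N)^2\,\ln\ell\le C\big(1+h^2s\big).$$

Hence $N_0/N\to0$ as $\ell\to\infty$. At $T>0$ the condensate is a band of in-plane momenta sharing the single profile $\psi_a$.

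## IV. Conclusions and Outlook

We have derived the condensation of charged bosons over a dielectric from the many-body Coulomb Hamiltonian, with the large-area limit taken at fixed density. The derivation covers every stable ratio $b\ge0$ of holding field to charge, including the quasineutral case. It identifies the transition predicted in Ref. [3] as transverse condensation. It also gives the leading condensate fraction in closed form, its first quantum correction, the shift of the threshold, the field profile and two terms of the free energy.

The theorem is asymptotic in the high-density regime $N_Sa_B^2\gg1$. It does not cover the atomic ions discussed in Ref. [3], for which $a$ is large. We have not shown that the free energy is singular at fixed $a>0$, nor that the error $a^{5/4}$ is optimal. Whether a Berezinskii–Kosterlitz–Thouless transition accompanies the onset (23) is also left open.
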